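\documentclass[envcountsame,envcountsect,runningheads]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\csig}[2]{\mathrm{\Sigma}^{#1}_{#2}}
\newcommand{\cpi}[2]{\mathrm{\Pi}^{#1}_{#2}}
\newcommand{\pats}{\mathcal{B}}
\newcommand{\Inp}{\mathit{In}}
\newcommand{\Ask}{\mathit{Ask}}
\newcommand{\err}{\mathit{err}}
\newcommand{\ls}{\mathsf{s}}
\newcommand{\lgg}{\mathsf{g}}
\newcommand{\lz}{\mathsf{z}}
\newcommand{\lcap}{\mathsf{cap}}
\newcommand{\lret}{\mathsf{ret}}
\newcommand{\tok}[1]{\langle #1\rangle}

\begin{document}

\title{Degrees of Undecidability of\\ Termination by Interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The classical way to prove a rewrite system terminating is to interpret its
symbols by strictly increasing functions on the natural numbers under which
every rule decreases. A system that admits such an interpretation is called
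$\omega$-terminating. This property is known to be undecidable. We determine
its exact degree.

We prove that $\omega$-termination is $\csig{1}{1}$-complete. This holds
already for string rewriting systems and for single term rewrite rules, even
if they are known to be totally terminating. So the criterion lies outside the
arithmetical hierarchy, although termination itself is $\cpi{0}{2}$.
Moreover, some finite string rewriting system has an interpretation but no
computable one, and not even a hyperarithmetical one.

We also classify the effective versions of the method. The existence of a
computable interpretation is $\csig{0}{3}$-complete, and polynomial
termination of term rewriting systems is $\csig{0}{2}$-complete.
\end{abstract}

\section{Introduction}

Undecidable problems can be compared by the quantifiers needed to define them.
Quantifiers over numbers give the classes $\csig{0}{n}$ and $\cpi{0}{n}$ of
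the arithmetical hierarchy. One existential or universal quantifier over
functions gives the much larger classes $\csig{1}{1}$ and $\cpi{1}{1}$.
Endrullis, Geuvers and Zantema~\cite{EGZ09} located the basic properties of
finite term rewriting systems (TRSs) on this scale; see also~\cite{EGSZ11}.
Termination is $\cpi{0}{2}$-complete. Finiteness of dependency pair problems,
a notion designed for proving termination, is $\cpi{1}{1}$-complete.

This raises the same question for the most basic of all termination
techniques, the \emph{interpretation method}~\cite{MN70,Lan79}. One assigns
to each symbol a strictly increasing function on $\nat$, such that the
left-hand side of every rule has a larger value than its right-hand side.
For string rewriting this is an elementary question about functional
inequalities. For example, the rule $ab\to bba$ asks for strictly increasing
$a,b\colon\nat\to\nat$ with $a(b(x))>b(b(a(x)))$ for all $x$, and $a(x)=3x$,
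$b(x)=x+1$ is a solution. The method gives rise to the first three levels of
Zantema's hierarchy~\cite{Zan94}:
\[
\text{polynomial termination}\;\Rightarrow\;\omega\text{-termination}
\;\Rightarrow\;\text{total termination}.
\]
Here the functions are, respectively, polynomials on $\nat$, arbitrary
functions on $\nat$, and arbitrary functions on some well-order.

The definition of $\omega$-termination starts with a function quantifier. So
does the definition of termination, but there K\"onig's lemma removes it. One
might expect the same to happen here, for instance because finitely many
inequalities could only force computable growth. We show that this is not so.

\paragraph{Our Contribution}
We determine how hard it is to decide whether a finite system has an
interpretation over $\nat$, for three classes of functions. Every entry of
Figure~\ref{fig:results} is a completeness result. A dash marks a case that
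we do not treat.

\begin{figure}[h]
\centering
\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{1.5ex}
\begin{tabular}{|l|c|c|c|}
\hline
 & polynomial & computable & arbitrary\\ \hline
term rewriting systems & $\csig{0}{2}$ & $\csig{0}{3}$ & $\csig{1}{1}$\\ \hline
string rewriting systems & -- & $\csig{0}{3}$ & $\csig{1}{1}$\\ \hline
single term rewrite rules & -- & $\csig{0}{3}$ & $\csig{1}{1}$\\ \hline
\end{tabular}
\caption{Existence of an interpretation over $\nat$}\label{fig:results}
\end{figure}

The main result is the $\csig{1}{1}$-completeness of $\omega$-termination for
string rewriting (Theorem~\ref{thm:omega}). It implies that no sound proof
system with an arithmetically definable set of proofs establishes all true
instances of $\omega$-termination. It comes from a stronger statement
(Theorem~\ref{thm:avoid}): solving the inequalities of a suitable finite system
is computationally equivalent to finding an infinite set of numbers that avoids
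a prescribed recursively enumerable family of patterns. Consequently there are
finite systems whose interpretations exist but cannot be computed.

Undecidability was proved by Zantema~\cite{Zan95} for total termination, and by
Geser~\cite{Ges97} for $\omega$-termination of totally terminating TRSs.
Geser, Middeldorp, Ohlebusch and Zantema~\cite{GMOZ02} extended these results
to single rules. Polynomial termination was shown undecidable by Mitterwallner
and Middeldorp~\cite{MM22}, and for single rules and linear polynomials by
Mitterwallner, Middeldorp and Thiemann~\cite{MMT24}. These reductions start
from Post's correspondence problem or from Hilbert's tenth problem, so they
give hardness at the first level of the arithmetical hierarchy. They use
symbols with several arguments. For $\omega$-termination of string rewriting we
know of no earlier undecidability result.

Our lower bound for polynomial termination applies to every class of
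interpretations over $\nat$ that contains the polynomials. In particular there
is no decision procedure, and no semi-decision procedure, for the existence of
an exponential interpretation. Read as a decision problem, Lescanne's
Problem~28 in the RTA list of open problems~\cite{RTA} therefore has a negative
answer.

\section{Preliminaries}

\subsection*{Rewriting and interpretations}

All signatures and rewrite systems are finite. A \emph{monotone algebra}
consists of a nonempty well-ordered set $A$ and, for every $n$-ary symbol $f$,
a function $[f]\colon A^n\to A$ that is strictly increasing in each argument.
As $A$ is well-ordered, $[f](x_1,\dots,x_n)\ge x_i$ for all $i$. The algebra
\emph{orients} a TRS if $[\ell]>[r]$ for each rule $\ell\to r$ and all values
of the variables. Then every rewrite step decreases the value of a term.

\begin{definition}\normalfont
A TRS is \emph{totally terminating} if some monotone algebra orients it. It is
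\emph{$\omega$-terminating} if one can take $A=\nat$; such an algebra is an
\emph{interpretation} of the TRS. It is \emph{polynomially terminating} if it
has an interpretation by polynomials with integer coefficients.
\end{definition}

A \emph{string rewriting system} (SRS) over an alphabet $\Gamma$ is a TRS with
unary symbols only. We write its rules as pairs of words, so that
$[a_1\cdots a_n]=[a_1]\circ\cdots\circ[a_n]$. The empty word is $\varepsilon$.

\begin{lemma}\label{lem:order}
Let $R$ be an SRS and $\succ$ a strict total order on $\Gamma^*$. Suppose that
for all $a\in\Gamma$, all words $u,v,x$ and all rules $\ell\to r$ of $R$:
\[
\text{\normalfont(a) } u\succ v\Rightarrow au\succ av,\qquad
\text{\normalfont(b) } \ell x\succ rx,\qquad
\text{\normalfont(c) } ax\succ x .
\]
Then $R$ is totally terminating. If every word has only finitely many smaller
words, then $R$ is $\omega$-terminating.
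\end{lemma}
\begin{proof}
By (a) and (c), deleting a letter makes a word smaller. So $\succ$ is a
well-order by Higman's lemma~\cite{Hig52}. The maps $x\mapsto ax$ form a
monotone algebra by (a), and it orients $R$ by (b). Under the additional
hypothesis its carrier is isomorphic to $\nat$. \qed
\end{proof}

\subsection*{Patterns and sweeping automata}

\begin{definition}\normalfont
A \emph{pattern} is a finite set $B\subseteq\nat$ with $0\in B$ and $|B|\ge2$.
A set $X\subseteq\nat$ \emph{avoids} a family $\pats$ of patterns if there are
no $B\in\pats$ and $d\in\nat$ with $\{d+b\mid b\in B\}\subseteq X$.
\end{definition}

We recognize patterns with a machine in which information only flows from
right to left.

\begin{definition}\normalfont
A \emph{sweeping automaton} consists of:
\begin{itemize}
\item disjoint finite sets $\Inp$ of \emph{input cells} and $C$ of
  \emph{work cells}, and a map $\pi\colon \Inp\cup C\to\Inp$ that is the
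  identity on $\Inp$;
\item a finite set $Q$ of states, with two distinct states $q_0$ and $f$;
\item a function $\delta\colon(\Inp\cup C)\times Q\to Q\times C$ such that
  $\delta(c,q)=(q',c')$ implies $\pi(c')=\pi(c)$;
\item a set $\Ask\subseteq(\Inp\cup C)\times Q$.
\end{itemize}
A \emph{sweep} enters a word of cells at the right end, in state $q_0$. When it
reads $c$ in state $q$, with $\delta(c,q)=(q',c')$, it writes $c'$ and moves
left in state $q'$. Its \emph{result} is the state in which it leaves the word.
It \emph{asks} if it meets a pair $(c,q)\in\Ask$. On an input $w\in\Inp^*$ the
automaton performs sweeps $1,2,\dots$, each on the word left by the previous one.
\end{definition}

Note that the sweeps on $\sigma w$ treat the part $w$ exactly as the sweeps on
$w$ do.

\begin{lemma}\label{lem:aut}
From an index of a recursively enumerable family $\pats$ of patterns one can
compute a sweeping automaton with the following properties.
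\begin{enumerate}[\normalfont(i)]
\item If sweep $j$ on an input $w$ has result $f$, then there are $B\in\pats$
  and $e\le j$ such that, for every $b\in B$, sweep $e-b$ on $w$ asks.
\item For every $B\in\pats$ there are an input $w$ and a number $e$ such that
  sweep $e$ is the first with result $f$, and the asking sweeps among
  $1,\dots,e$ are exactly those numbered $e-b$ with $b\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
A word $u=u_0\cdots u_k\in\{0,1\}^+$ represents the set $\{b\mid u_b=1\}$. Let
$\mathsf M$ be a Turing machine that halts on $u$ exactly if $u$ represents a
member of $\pats$. Put $\Inp=\{0,1,\#,\Box\}$. A work cell retains its input
letter and has two further tracks. Every sweep checks that the input ends in
$\Box\,u\,\#^n$ for some $u\in\{0,1\}^+$ and $n\ge0$; otherwise it does not
enter $f$. Let $e=|u|+n$.

On the first track we use the standard simulation of two-way by one-way
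communication. Sweep~1 writes the initial configuration of $\mathsf M$ on $u$,
with the head on the cell just left of $u$ and with blanks outside $u$. Each
later sweep performs one step of $\mathsf M$, unless it has halted, and shifts
the whole configuration one cell to the left. This is possible because the new
content of a tape square depends only on that square and its two neighbours.
All three have been read when the shifted position is reached. The head always
stays to the left of $u$. If the input is too short, the track holds the right
part of the true configuration.

On the second track, sweep $i\le e$ ticks the $i$-th cell from the right, which
is the first unticked cell that it meets. It asks exactly if the input letter
of that cell is $1$. Later sweeps do not ask. A sweep enters $f$, and stays
there, when it reads the halted head of $\mathsf M$ and has left none of the
last $e$ cells unticked.

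The letter $u_b$ is in the $(e-b)$-th cell from the right. This gives (i), by
considering the first sweep that enters $f$. For (ii), let $u$ represent $B$,
let $n$ exceed the running time of $\mathsf M$ on $u$ by at least $2$, and take
$w=\Box^{2e+1}u\,\#^n$. \qed
\end{proof}

\subsection*{The arithmetical and analytical hierarchy}

Hardness and completeness refer to computable many-one reductions. We write
$W_e$ for the $e$-th recursively enumerable set. A \emph{tree} is a
prefix-closed set of finite sequences of natural numbers, and a \emph{path} is
an infinite branch. We use the following classical facts.

\begin{lemma}[see \cite{Rog67}]\label{lem:facts}
\begin{enumerate}[\normalfont(i)]
\item For every $\csig{1}{1}$ set $A$ there are uniformly decidable trees $T_e$
  such that $e\in A$ if and only if $T_e$ has a path.
\item Some decidable tree has a path, but no hyperarithmetical path.
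\item $\{e\mid W_e\text{ is finite}\}$ is $\csig{0}{2}$-complete.
\item $\{e\mid W_e\text{ is decidable}\}$ is $\csig{0}{3}$-complete.
\end{enumerate}
\end{lemma}

\section{$\omega$-Termination of String Rewriting}\label{sec:omega}

Fix a recursively enumerable family $\pats$ of patterns and its automaton from
Lemma~\ref{lem:aut}. We construct an SRS $R_\pats$ that is $\omega$-terminating
exactly if some infinite set avoids $\pats$.

The idea is as follows. In any interpretation, each value of a letter $\lgg$
lies between two consecutive iterates of a letter $\ls$. This is where the
order type $\omega$ is used. The places where this happens form an infinite
set $X$. The rules count down a register $\ls\cdots\ls$ and start one sweep at
each step. The sweep may ask only if the register has just reached a place in
$X$. If some sweep has result $f$, the rules restore the initial word. So a
pattern inside $X$ yields a value that is smaller than itself.

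The converse is the harder part. An interpretation compares any two words,
including words that are not configurations of the automaton. We must order all
of them in such a way that passing to a smaller word can never fake a
successful run.

\begin{definition}\normalfont
The alphabet of $R_\pats$ consists of the letters $\ls,\lgg,\lz,\lcap,\lret$,
the cells in $\Inp\cup C$, and the \emph{tokens} $\tok{q,\varphi,\mu}$ with
$q\in Q$ and $\varphi,\mu\in\{0,1\}$. A token is \emph{final} if $q=f$ and
\emph{marked} if $\mu=1$. The rules are:
\begin{align}
\ls&\to\varepsilon \label{r:s}\\
\lcap\;\ls\;\ls&\to\tok{q_0,1,0}\;\lz\;\lcap \label{r:drain}\\
\tok{q_0,1,0}\;\lz\;\lcap\;\lgg&\to\tok{q_0,1,1}\;\lz\;\lcap\;\ls\;\lgg
  \label{r:mark}\\
\lz\;\tok{q_0,\varphi,\mu}&\to\tok{q_0,0,\mu}\;\lz \label{r:z}\\
c\;\tok{q,\varphi,\mu}&\to\tok{q',\varphi,\mu}\;c' \label{r:cell}\\
t\;t'&\to t'\;t' \label{r:spread}\\
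t'&\to\lret \label{r:turn}\\
\lret\;c&\to\pi(c)\;\lret\qquad\qquad \lret\;\lz\to\lz\;\lret \label{r:back}\\
\lret\;\lz\;\lcap&\to\lcap\;\ls\;\ls . \label{r:load}
\end{align}
Here $c$ ranges over the cells, $t$ over the non-final tokens, and $t'$ over
the final tokens. Rule~\eqref{r:cell} is present when all of the following
hold: $\delta(c,q)=(q',c')$; $\varphi=1$ if and only if $c\in\Inp$; and $\mu=1$
if $(c,q)\in\Ask$.
\end{definition}

A token carries out one sweep. Its bit $\varphi$ tells whether this is the
first sweep, and its mark is a permission to ask.

\begin{lemma}\label{lem:nec}
Every interpretation of $R_\pats$ computes an infinite set that avoids $\pats$.
\end{lemma}
\begin{proof}
Put $v_n=[\ls^n](0)$. By rule~\eqref{r:s} we have $v_0<v_1<\cdots$. Let $Y$ be
the set of all $n\ge1$ such that $v_{n-1}<[\lgg](x)\le v_n$ for some $x$. The
range of $[\lgg]$ is infinite, so $Y$ is infinite. Since $x\le[\lgg](x)$, the
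set $Y$ is computable from the interpretation. For $n\in Y$ with witness $x$ we
have
\begin{equation}\label{eq:sandwich}
[\lgg](x)\;\le\;v_n\;\le\;[\ls\,\lgg](x).
\end{equation}
Choose $\epsilon\in\{0,1\}$ such that $X=\{m\mid 2m+\epsilon\in Y\}$ is
infinite, and write $\nu_m=v_{2m+\epsilon}$. We claim that $X$ avoids $\pats$.

Suppose that $B\in\pats$ and $d+b\in X$ for all $b\in B$. Take $w$ and $e$ from
Lemma~\ref{lem:aut}(ii), and put $N=d+e$. Let $w_i$ be the word of cells after
$i$ sweeps on $w$. Let $t_i$ be the token whose state is the result of sweep
$i$, which has $\varphi=1$ exactly if $i=1$, and which is marked exactly if
sweep $i$ asks. For $0\le i\le e$ put
\[
a_i=[\,t_1\cdots t_i\;w_i\;\lz^i\;\lcap\,](\nu_{N-i}).
\]

We show that $a_{i-1}>a_i$. As $\nu_{N-i+1}=[\ls\,\ls](\nu_{N-i})$,
rule~\eqref{r:drain} applies. It leaves
$[\tok{q_0,1,0}\,\lz\,\lcap](\nu_{N-i})$ to the right of $\lz^{i-1}$. If sweep
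$i$ asks, then $i=e-b$ for some $b\in B$, so $N-i=d+b\in X$. In that case
\eqref{eq:sandwich} and rule~\eqref{r:mark} give, for a suitable $x$,
\begin{align*}
[\tok{q_0,1,0}\,\lz\,\lcap](\nu_{N-i})
&\ge[\tok{q_0,1,0}\,\lz\,\lcap\,\lgg](x)\\
&>[\tok{q_0,1,1}\,\lz\,\lcap\,\ls\,\lgg](x)
 \;\ge\;[\tok{q_0,1,1}\,\lz\,\lcap](\nu_{N-i}).
\end{align*}
So we may mark the token without increasing the value. By rule~\eqref{r:z} the
token now crosses $\lz^{i-1}$, after which $\varphi=1$ holds exactly if $i=1$.
By rule~\eqref{r:cell} it then performs sweep $i$ on $w_{i-1}$. Hence
$a_{i-1}>a_i$.

The token $t_e$ is final and the earlier ones are not. Rules~\eqref{r:spread}
and~\eqref{r:turn} therefore rewrite $t_1\cdots t_e$ to $\lret^e$.
Rules~\eqref{r:back} and~\eqref{r:load} rewrite $\lret^e\,w_e\,\lz^e\,\lcap$ to
$w\,\lcap\,\ls^{2e}$. Thus
$a_0>a_e>[w\,\lcap\,\ls^{2e}](\nu_d)=[w\,\lcap](\nu_N)=a_0$, a contradiction. \qed
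\end{proof}

For the converse, fix a set $X$ that avoids $\pats$ and a weakly increasing
function $G\colon\nat\to X$. We attach three quantities to each word. The first
two will be preserved by all rules except~\eqref{r:s}. The third records where
the word first deviates from an honest run.

\begin{definition}\normalfont
The \emph{level} $\lambda(x)\in\nat$ of a word $x$ is given by
$\lambda(\varepsilon)=0$ and
\[
\lambda(\lgg\,y)=2G(\lambda(y)),\qquad
\lambda(\lcap\,y)=2\lfloor\lambda(y)/2\rfloor+2,\qquad
\lambda(a\,y)=\lambda(y)+1
\]
for all other letters $a$. The \emph{profile} of $x$ is a pair
$(D,m)\in(\Inp\cup\{\lz\})^*\times\nat$. It is $(\varepsilon,0)$ if $x$ is
empty or starts with $\ls$ or $\lgg$. The word $\lcap\,y$ has profile
$(\lz^h,h)$, where $h=\lfloor\lambda(y)/2\rfloor$. If $y$ has profile $(D,m)$,
then $a\,y$ has profile
\[
(\lz D,m)\text{ if }a=\lz,\qquad
(\pi(a)D,m)\text{ if $a$ is a cell},\qquad
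(D,m+1)\text{ if $a$ is a token or }\lret .
\]
\end{definition}

So a register of level $2h$ or $2h+1$ counts as $h$ letters $\lz$ and $h$
tokens that have not yet been released. The number of letters $\lz$ in $D$,
minus $m$, is the number of tokens that have left $y$ in an honest run. Hence
the profile of $y$ determines which token or work cell should stand in front of
$y$.

\begin{definition}\normalfont\label{def:sound}
Let $y$ have profile $(D,m)$. Let $n$ be the number of letters $\lz$ in $D$,
let $w$ be the longest prefix of $D$ in $\Inp^*$, and put $i=n-m$. Call an
input $w'$ \emph{permitted} if $n-j\in X$ for every $j\le i$ such that sweep
$j$ on $w'$ asks.
\begin{itemize}
\item A token $\tok{q,\varphi,\mu}$ is \emph{sound in front of $y$} if
  $i\ge1$, the input $w$ is permitted, sweep $i$ on $w$ has result $q$,
  $\varphi=1$ exactly if $i=1$, and $\mu=1$ implies $m\in X$.
\item A work cell $c$ is \emph{sound in front of $y$} if $i\ge1$, the input
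  $\pi(c)w$ is permitted, and $c$ is the leftmost cell after $i$ sweeps on
  $\pi(c)w$.
\item Input cells and $\lz$ are always sound.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sound}
\begin{enumerate}[\normalfont(i)]
\item A final token is never sound.
\item Let $\ell\to r$ be a rule~\eqref{r:z} or~\eqref{r:cell}. If the first two
  letters of $\ell x$ are sound, then so are the first two letters of $rx$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose a final token is sound. Then sweep $i$ on $w$ has result $f$, and
$w$ is permitted. By Lemma~\ref{lem:aut}(i) there are $B\in\pats$ and $e\le i$
such that $n-(e-b)\in X$ for all $b\in B$. As $n-e\ge m\ge0$, this contradicts
that $X$ avoids $\pats$.

(ii) Let $D,m,n,w,i$ belong to $x$. The token of $\ell$ is sound, so $i\ge1$.
For rule~\eqref{r:z}, the new token stands in front of the profile $(\lz D,m)$.
There the input is empty and the sweep number is $i+1\ge2$. So the state $q_0$
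and the bit $\varphi=0$ are correct. The condition on $\mu$ is unchanged.

For rule~\eqref{r:cell}, the cell $c$ stands in front of the profile $(D,m+1)$.
If $c\in\Inp$, then $\varphi=1$ and $i=1$. Otherwise $c$ is a sound work cell.
In both cases $c$ is the leftmost cell after $i-1$ sweeps on $\pi(c)w$, and
every asking sweep $j<i$ on this input has $n-j\in X$. The token carries the
result $q$ of sweep $i$ on $w$. So $\delta(c,q)=(q',c')$ is the last step of
sweep $i$ on $\pi(c)w$. If this sweep asks within $w$, then $n-i\in X$ because
$w$ is permitted. If it asks at $c$, then $\mu=1$, and again $n-i=m\in X$. Thus
$\pi(c)w$ is permitted, and both new letters are sound. \qed
\end{proof}

Call $\lz$, the cells and the tokens \emph{active}. The \emph{head} of a word
is its longest prefix of active letters together with the next letter. If there
is no next letter, we use a new symbol $\bullet$ instead. The rest of the word
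is its \emph{tail}.

In front of a word with profile $(D,m)$, a token has \emph{place} $(|D|,m)$ and
a cell has place $(|D|,\infty)$. Places are ordered lexicographically. By the
definition of profiles, the places in a head strictly increase from right to
left. Let $\err(x)$ be the place of the rightmost unsound token or cell in the
head of $x$. If there is none, let $\err(x)=\top$, which is larger than all
places. Note that $\lret$ is not active, so it hides all errors to its right.

Fix a total order on the letters and $\bullet$ in which $\lret>\lcap$ and
\[
\text{unmarked non-final tokens}>\text{marked non-final tokens}
>\text{final tokens}>\text{cells and }\lz .
\]

\begin{definition}\normalfont\label{def:order}
Of two distinct words, the $\succ$-greater one is selected by the first of the
following criteria that distinguishes them:
\begin{enumerate}[(K1)]
\item it has the larger level;
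\item it has the larger profile, where profiles $(D,m)$ are compared by $|D|$,
  then by $D$ lexicographically, then by $m$;
\item it has the \emph{smaller} value of $\err$;
\item it has the \emph{shorter} head;
\item it has the larger letter at the rightmost position where the heads differ;
\item it has the $\succ$-greater tail.
\end{enumerate}
\end{definition}

Distinct words with the same head have distinct, shorter tails. So by induction
on length, $\succ$ is a strict total order. It follows the scheme of a
Knuth--Bendix order with weakly monotone weights~\cite{MZ97}; the criteria (K2)
and (K3) are what adapts it to the automaton.

\begin{lemma}\label{lem:mono}
If $u\succ v$, then $au\succ av$ for every letter $a$.
\end{lemma}
\begin{proof}
We have $\lambda(u)\ge\lambda(v)$, and hence $\lambda(au)\ge\lambda(av)$. We may
assume that the last two levels are equal.

Let $a\in\{\ls,\lgg,\lcap\}$. Then $au$ and $av$ have the same profile, the same
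head $a$, and $\err=\top$. So (K6) gives $au\succ av$.

Every other letter adds $1$ to the level, so $\lambda(u)=\lambda(v)$. Every
other letter also acts on profiles in a strictly increasing way. So we may
assume that $u$ and $v$ have the same profile. If $a=\lret$, then (K6) applies
as before.

Let $a$ be active. It is sound in front of $u$ exactly if it is sound in front
of $v$. If it is a token or a cell, it has the same place in front of both, and
this place exceeds all places in the heads of $u$ and $v$. Hence
$\err(u)<\err(v)$ implies $\err(au)<\err(av)$, and $\err(u)=\err(v)$ implies
$\err(au)=\err(av)$. Finally, both heads are extended by $a$ and the tails do
not change. So the outcomes of (K4), (K5) and (K6) are preserved. \qed
\end{proof}

\begin{lemma}\label{lem:rules}
We have $\ell x\succ rx$ for every rule $\ell\to r$ of $R_\pats$ and every word
$x$.
\end{lemma}
\begin{proof}
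Rule~\eqref{r:s} lowers the level. The other rules preserve level and profile.
For \eqref{r:z}--\eqref{r:back} this is immediate. For \eqref{r:drain} and
\eqref{r:load}, both sides have level $2h+4$ and profile $(\lz^{h+1},h+1)$,
where $h=\lfloor\lambda(x)/2\rfloor$. For \eqref{r:mark} the same holds with
$h=G(\lambda(x))$, because $\lgg x$ and $\ls\lgg x$ have levels $2h$ and $2h+1$.
It remains to check (K3)--(K5).

\emph{Rule~\eqref{r:drain}.} The new token stands in front of the profile
$(\lz^{h+1},h)$, so it is sound. Both sides have $\err=\top$, and the left-hand
side has the shorter head.

\emph{Rule~\eqref{r:mark}.} Both tokens are sound, since
$h=G(\lambda(x))\in X$. The heads differ only in the token, and the unmarked
token is the larger one.

\emph{Rules~\eqref{r:z} and~\eqref{r:cell}.} We claim that
$\err(\ell x)\le\err(rx)$. If $\err(x)\ne\top$, both are equal to $\err(x)$. So
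let $\err(x)=\top$. If the two letters of $\ell$ are sound, then
$\err(rx)=\top$ by Lemma~\ref{lem:sound}(ii). Otherwise let $(D,m)$ be the
profile of $x$. The places of the letters of $\ell$ are at most $(|D|,\infty)$,
and those of the letters of $r$ are at least $(|D|,\infty)$. This proves the
claim. If $\err(\ell x)=\err(rx)$, we use (K5). The heads have the same length,
and their rightmost difference is in the second letter. This letter is a token
in $\ell$, and a cell or $\lz$ in $r$.

\emph{Rule~\eqref{r:spread}.} By Lemma~\ref{lem:sound}(i), the rightmost unsound
letter of both heads lies in the common suffix $t'x$. So $\err$ is the same on
both sides, and (K5) applies because $t>t'$.

\emph{Rule~\eqref{r:turn}.} By Lemma~\ref{lem:sound}(i) we have
$\err(t'x)<\top=\err(\lret\,x)$.

\emph{Rules~\eqref{r:back}.} Both sides have $\err=\top$, because input cells
and $\lz$ are always sound. The left-hand side has the shorter head.

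\emph{Rule~\eqref{r:load}.} Both sides have $\err=\top$. The heads are $\lret$
and $\lcap$, so (K5) applies. \qed
\end{proof}

\begin{theorem}\label{thm:avoid}
From an index of a recursively enumerable family $\pats$ of patterns one can
compute an SRS $R_\pats$ such that:
\begin{enumerate}[\normalfont(i)]
\item every interpretation of $R_\pats$ computes an infinite set avoiding $\pats$;
\item every infinite set avoiding $\pats$ computes an interpretation of $R_\pats$;
\item $R_\pats$ is totally terminating.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (i) is Lemma~\ref{lem:nec}.

For (ii), let $X$ be infinite and let $G(n)$ be the least element of $X$ above
$n$. Then $\lambda(ax)>\lambda(x)$ for every letter $a$. Together with
Lemmas~\ref{lem:mono} and~\ref{lem:rules} this gives (a)--(c) of
Lemma~\ref{lem:order}. Moreover $\lambda(x)\ge|x|$, so all words below $x$ have
length at most $\lambda(x)$. Hence the order has type $\omega$. As $\succ$ is
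decidable relative to $X$, its isomorphism with $\nat$ and the resulting
interpretation are computable from $X$.

For (iii), take $X=\{0\}$, which avoids $\pats$ because patterns have at least
two elements. Take $G$ to be constantly $0$. Compare words first by their
number of letters $\lgg$, and then by $\succ$. No rule changes this number, so
(a) and (b) still hold. Condition (c) holds for $a=\lgg$ by the new criterion,
and for all other letters by (K1). \qed
\end{proof}

To apply the theorem we need one observation. Let $\alpha$ be a function on the
positive integers. Call $X=\{x_0<x_1<\cdots\}$ \emph{$\alpha$-sparse} if
$x_j-x_{j-1}>\alpha(i)$ whenever $1\le i\le j$. Such a set can be computed from
$\alpha$. If a pattern $\{b_0<\cdots<b_k\}$ has a translate inside $X$, then
\begin{equation}\label{eq:sparse}
b_i>\alpha(i)\qquad\text{for }1\le i\le k .
\end{equation}
Indeed, $b_i$ is translated to some $x_j$ with $j\ge i$, and
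$b_i\ge x_j-x_{j-1}$.

\begin{theorem}\label{thm:omega}
$\omega$-termination is $\csig{1}{1}$-complete, for TRSs as well as for SRSs.
Hardness already holds for totally terminating SRSs.
\end{theorem}
\begin{proof}
For hardness we use Lemma~\ref{lem:facts}(i). Given a decidable tree $T$, let
$\pats_T$ consist of the patterns $\{b_0<\cdots<b_k\}$ such that $T$ contains no
sequence $(a_1,\dots,a_k)$ with $a_i\le b_i$ for all $i$. This family is
decidable, uniformly in $T$.

If $\alpha$ is a path of $T$, then by~\eqref{eq:sparse} every $\alpha$-sparse
set avoids $\pats_T$. Conversely, suppose that $\{x_0<x_1<\cdots\}$ avoids
$\pats_T$. Then for every $k$ the tree $T$ contains a sequence
$(a_1,\dots,a_k)$ with $a_i\le x_i-x_0$ for all $i$. These sequences form an
infinite, finitely branching subtree, which has a path by K\"onig's lemma. By
Theorem~\ref{thm:avoid}, the totally terminating system $R_{\pats_T}$ is
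$\omega$-terminating if and only if $T$ has a path.

For membership, an interpretation is a finite tuple of functions on $\nat$.
That these functions are monotone and orient the rules is a universal statement
about numbers. So $\omega$-termination is in $\csig{1}{1}$. \qed
\end{proof}

\section{Computable Interpretations and Single Rules}

A termination proof that is meant to be written down will use computable
functions. This is a real restriction.

\begin{theorem}\label{thm:hyp}
There is an $\omega$-terminating SRS that has no hyperarithmetical
interpretation, and in particular no computable one.
\end{theorem}
\begin{proof}
Let $T$ be the tree of Lemma~\ref{lem:facts}(ii). Then $R_{\pats_T}$ is
$\omega$-terminating. Each of its interpretations computes an infinite set $X$
that avoids $\pats_T$. The leftmost path of the finitely branching subtree in
the previous proof is arithmetical in $X$. So a hyperarithmetical
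interpretation would give a hyperarithmetical path of $T$. \qed
\end{proof}

\begin{theorem}\label{thm:comp}
The existence of a computable interpretation is $\csig{0}{3}$-complete, for
TRSs as well as for SRSs.
\end{theorem}
\begin{proof}
For hardness we use Lemma~\ref{lem:facts}(iv). Let $\pats_e$ consist of the
patterns $\{b_0<\cdots<b_k\}$ such that some $i\in\{1,\dots,k\}$ is enumerated
into $W_e$, but not within $b_i$ steps. This family is recursively enumerable,
uniformly in $e$.

If $\{x_0<x_1<\cdots\}$ avoids $\pats_e$, then a number $i\ge1$ is in $W_e$
exactly if it is enumerated within $x_i-x_0$ steps. So if this set is
computable, $W_e$ is decidable. Conversely, let $W_e$ be decidable. Let
$\alpha(i)$ be the time at which $i$ is enumerated, and $0$ if $i\notin W_e$.
Then $\alpha$ is computable, and by~\eqref{eq:sparse} a computable
$\alpha$-sparse set avoids $\pats_e$. By Theorem~\ref{thm:avoid}, $R_{\pats_e}$
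has a computable interpretation if and only if $W_e$ is decidable.

For membership, we state that there are programs which halt on all arguments,
compute monotone functions and orient the rules. This is a $\csig{0}{3}$
formula. \qed
\end{proof}

We now merge the rules of an SRS into one term rewrite rule. Listing the
alternatives below an extra symbol is a familiar device from the one-rule
results in~\cite{MG95,GMOZ02}.

\begin{theorem}
Theorems~\ref{thm:omega}, \ref{thm:hyp} and~\ref{thm:comp} also hold for single
term rewrite rules in place of SRSs.
\end{theorem}
\begin{proof}
Let $R=\{\ell_i\to r_i\mid1\le i\le n\}$ be an SRS, and let $\mathsf A$ and
$\mathsf B$ be fresh $n$-ary symbols. Put
$L=\mathsf A(\ell_1(x_1),\dots,\ell_n(x_n))$. Obtain $L_i$ from $L$ by replacing
the $i$-th argument with $r_i(x_i)$. Consider the rule
\[
L\to\mathsf B(L_1,\dots,L_n).
\]
If a monotone algebra orients it, then $[L]>[L_i]$ for all $i$. As the order is
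total, this forces $[\ell_i](x_i)>[r_i](x_i)$. So the algebra orients $R$.
Conversely, any interpretation of $R$ extends to one of the rule by
\[
[\mathsf A](x_1,\dots,x_n)=(n+1)^{x_1+\cdots+x_n},\qquad
[\mathsf B](x_1,\dots,x_n)=x_1+\cdots+x_n .
\]
Both passages preserve being computable and being hyperarithmetical.

It remains to transfer total termination. The algebra in
Theorem~\ref{thm:avoid}(iii) has a countable carrier $A$. Order
$\omega_1\times A$ lexicographically and let the letters act on the second
component. This algebra orients $R$, and its carrier is isomorphic to
$\omega_1$. With $\oplus$ for the natural sum of ordinals, the functions
$[\mathsf A](\vec x)=\omega^{x_1\oplus\cdots\oplus x_n}$ and
$[\mathsf B](\vec x)=x_1\oplus\cdots\oplus x_n$ on $\omega_1$ are strictly
increasing and orient the rule. \qed
\end{proof}

\section{Polynomial Termination}

For polynomials we use a different system, with symbols of higher arity. It
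runs a counter program in which the sum of the registers stays constant, a
device known from lossy counter machines~\cite{May03}.

By Matiyasevich's theorem~\cite{Mat93}, one can compute from $e$ a polynomial
equation over $\nat$ such that $W_e$ is the set of values of the first unknown
in its solutions. We introduce new unknowns for subexpressions and eliminate
products by $2xy=(x+y)^2-x^2-y^2$. This gives an equivalent system
\[
E_j(y_1,\dots,y_n):=\sum_{i=1}^n\bigl(a_{ji}y_i+b_{ji}y_i^2\bigr)-c_j=0
\qquad(1\le j\le m)
\]
with $a_{ji},b_{ji}\in\mathbb Z$ and $c_j\in\nat$. The set $W_e$ consists of the
values of $y_1$ in its solutions over $\nat$.

The program has registers $p$, $w$, $y_i$, $y_i'$, $u_j$ and $v_j$. Let $S$ be
their sum. To \emph{add} an integer $k$ to $u_j-v_j$ means to increase $u_j$ by
$k$ if $k\ge0$, and to increase $v_j$ by $-k$ otherwise. For each $i$ there are
two \emph{moves}:
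\begin{description}
\item[$A_i$:] if $y_i>0$, replace $(y_i,y_i')$ by $(y_i-1,y_i'+1)$, and add
  $2b_{ji}$ to $u_j-v_j$ for all $j$;
\item[$B_i$:] if $y_i=0$, replace $(y_i,y_i')$ by $(y_i'+1,0)$, and add
  $a_{ji}+b_{ji}$ to $u_j-v_j$ for all $j$.
\end{description}
These updates raise $S$ by a constant $k\ge0$ that depends on the move. Fix $K$
larger than all these constants. Each move also requires $p\ge K$, lowers $p$
by $K$ and raises $w$ by $K-k$. So the complete move preserves $S$. A direct
calculation shows that it also preserves each of the polynomials
\[
I_j=u_j-v_j-\sum_{i=1}^n
\Bigl(a_{ji}(y_i+y_i')+b_{ji}\bigl((y_i+y_i')^2+2y_i'\bigr)\Bigr).
\]
If all $y_i'$ are $0$, then $I_j=u_j-v_j-c_j-E_j(\vec y)$.

\begin{definition}\normalfont
The TRS $P_e$ has constants $\mathsf 0$ and $\mathsf a$ and a unary symbol $\ls$.
It has symbols $\mathsf F$ and $\mathsf Z$ with one argument for each register,
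and a symbol $\mathsf T$ with one further argument. The rules are:
\begin{align}
\ls(x)&\to x \label{p:s}\\
\mathsf F(\vec\ell\,)&\to\mathsf F(\vec r\,)&&\text{for every move}\label{p:move}\\
\mathsf F(\vec t\,)&\to\mathsf T(\vec t,y_1)\label{p:test}\\
\mathsf T(\vec x,\mathsf a)&\to\mathsf Z(\vec x)\label{p:a}\\
\mathsf Z(p,\dots,\ls(x),\dots)&\to\mathsf Z(\ls(p),\dots,x,\dots)
  &&\text{for every register $x$ except $p$}\label{p:reset}\\
\mathsf Z(p,\mathsf 0,\dots,\mathsf 0)&\to\mathsf F(p,\mathsf 0,\dots,\mathsf 0).
  \label{p:restart}
\end{align}
In~\eqref{p:move}, the terms $\vec\ell$ and $\vec r$ over $\mathsf 0$ and $\ls$
express the condition and the effect of the move. In~\eqref{p:test}, the tuple
$\vec t$ has $\mathsf 0$ for each $y_i'$, the term $\ls^{c_j}(v_j)$ for each
$u_j$, and its own variable for every other register.
\end{definition}

\begin{lemma}\label{lem:poly}
If $W_e$ is infinite, then $P_e$ is not $\omega$-terminating. If $W_e$ is finite,
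then $P_e$ has an interpretation by polynomials with coefficients in $\nat$.
\end{lemma}
\begin{proof}
Let $W_e$ be infinite and suppose there is an interpretation. Write $\bar k$
for $\ls^k(\mathsf 0)$. By~\eqref{p:s} we have $[\bar k]\ge k$. Choose a solution
$\vec y$ with $y_1\ge[\mathsf a]$. Applying $A_i$ exactly $k$ times and then
$B_i$ takes $(y_i,y_i')$ from $(k,0)$ to $(k+1,0)$. So for large $N$, the term
$\mathsf F(\bar N,\mathsf 0,\dots,\mathsf 0)$ rewrites to a term whose registers
hold this solution, with all $y_i'=0$. There all $I_j$ are still $0$, so
$u_j=v_j+c_j$ and rule~\eqref{p:test} applies. Replacing the last argument of
$\mathsf T$ by $\mathsf a$ does not increase the value. Then
\eqref{p:a}--\eqref{p:restart} lead back to
$\mathsf F(\bar N,\mathsf 0,\dots,\mathsf 0)$. So the value of this term exceeds
itself, a contradiction.

Now let all elements of $W_e$ be smaller than $a\in\nat$. Put $[\mathsf 0]=0$,
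$[\mathsf a]=a$ and $[\ls](x)=x+1$, which orients~\eqref{p:s}. Put $H=2S+3$ and
$M=(S+1)H$. With $z$ for the last argument of $\mathsf T$, define
\begin{align*}
\Phi_{\mathsf F}&=p+M\textstyle\sum_jI_j^2,\\
\Phi_{\mathsf T}&=M\textstyle\sum_jE_j(\vec y)^2+H\cdot(z-y_1)-1,\\
\Phi_{\mathsf Z}&=2S+1-p .
\end{align*}
Rules \eqref{p:move}--\eqref{p:restart} preserve $S$. We check that they
strictly decrease $\Phi$.
\begin{itemize}
\item Rule~\eqref{p:move} lowers $p$ and preserves all $I_j$.
\item In~\eqref{p:test} we have $I_j=-E_j(\vec y)$ and $z=y_1$, so $\Phi$ drops
  by $p+1$.
\item In~\eqref{p:a} we have $z=a$. If $y_1<a$, then $\Phi_{\mathsf T}\ge H-1$.
  Otherwise $\vec y$ is not a solution, and $y_1\le S$ gives
  $\Phi_{\mathsf T}\ge M-HS-1=H-1$. Finally $H-1=2S+2>\Phi_{\mathsf Z}$.
\item Rule~\eqref{p:reset} raises $p$.
\item In~\eqref{p:restart} we have $p=S$ and all $I_j=0$, so $\Phi$ goes from
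  $S+1$ to $S$.
\end{itemize}
For $f\in\{\mathsf F,\mathsf T,\mathsf Z\}$ let $[f]=\Phi_f+J\,(S+1)^6$, with a
constant $J$. The added term is the same on both sides of each rule. It contains
every monomial of degree at most $6$ in the registers, with coefficient at
least $J$. Apart from $Hz$, each $\Phi_f$ consists of such monomials. So for
large $J$ all coefficients are non-negative, and every argument has a positive
linear coefficient. Hence these polynomials form an interpretation. \qed
\end{proof}

\begin{theorem}\label{thm:poly}
Polynomial termination is $\csig{0}{2}$-complete. More generally, let
$\mathcal K$ be a class of functions on $\nat$ that contains all polynomials
with coefficients in $\nat$. Then the existence of an interpretation by functions
from $\mathcal K$ is $\csig{0}{2}$-hard. It is $\csig{0}{2}$-complete if
$\mathcal K$ is a uniformly computable family of total functions.
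\end{theorem}
\begin{proof}
Hardness follows from Lemmas~\ref{lem:poly} and~\ref{lem:facts}(iii). For
membership, we quantify existentially over the coefficients of the polynomials,
or over indices in $\mathcal K$. We then state that for all arguments the values
lie in $\nat$, the functions increase strictly, and the rules decrease. \qed
\end{proof}

The theorem applies, for example, to the primitive recursive functions. It also
applies to the expressions built from constants, addition, multiplication and
exponentiation, which is the case relevant to Problem~28 of~\cite{RTA}.

\section{Conclusion and Future Work}

We have located the interpretation method in the arithmetical and analytical
hierarchy. With polynomials it is $\csig{0}{2}$-complete, with computable
functions it is $\csig{0}{3}$-complete, and with arbitrary functions on $\nat$
it is $\csig{1}{1}$-complete. The last two results need only unary symbols, or
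only one rule. Thus the function quantifier in the definition of
$\omega$-termination cannot be removed, in contrast to the one in the
definition of termination.

Several questions remain. We have not determined the degree of polynomial
termination for string rewriting or for single rules. The alphabets of our
string rewriting systems grow with the input, and we do not know whether two
letters suffice for Theorem~\ref{thm:omega}. Their number of rules grows as
well, so our results say nothing about the long-standing problem of termination
for a single string rewrite rule.

\begin{thebibliography}{99}

\bibitem{RTA}
N.~Dershowitz and R.~Treinen.
The RTA list of open problems. Problem~28, posed by P.~Lescanne, 1991.

\bibitem{EGSZ11}
J.~Endrullis, H.~Geuvers, J.~G.~Simonsen and H.~Zantema.
Levels of undecidability in rewriting.
\emph{Information and Computation} 209(2):227--245, 2011.

\bibitem{EGZ09}
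J.~Endrullis, H.~Geuvers and H.~Zantema.
Degrees of undecidability in rewriting. arXiv preprint, 2009.

\bibitem{Ges97}
A.~Geser.
Omega-termination is undecidable for totally terminating term rewriting systems.
\emph{Journal of Symbolic Computation} 23(4):399--411, 1997.

\bibitem{GMOZ02}
A.~Geser, A.~Middeldorp, E.~Ohlebusch and H.~Zantema.
Relative undecidability in term rewriting I: The termination hierarchy.
\emph{Information and Computation} 178(1):101--131, 2002.

\bibitem{Hig52}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proceedings of the London Mathematical Society} (3) 2:326--336, 1952.

\bibitem{Lan79}
D.~S.~Lankford.
On proving term rewriting systems are Noetherian.
Memo MTP-3, Louisiana Tech University, 1979.

\bibitem{MN70}
Z.~Manna and S.~Ness.
On the termination of Markov algorithms.
In \emph{Third Hawaii International Conference on System Science}, 789--792, 1970.

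\bibitem{Mat93}
Y.~Matiyasevich.
\emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{May03}
R.~Mayr.
Undecidable problems in unreliable computations.
\emph{Theoretical Computer Science} 297:337--354, 2003.

\bibitem{MG95}
A.~Middeldorp and B.~Gramlich.
Simple termination is difficult.
\emph{Applicable Algebra in Engineering, Communication and Computing} 6:115--128, 1995.

\bibitem{MZ97}
A.~Middeldorp and H.~Zantema.
Simple termination of rewrite systems.
\emph{Theoretical Computer Science} 175:127--158, 1997.

\bibitem{MM22}
F.~Mitterwallner and A.~Middeldorp.
Polynomial termination over $\nat$ is undecidable.
In \emph{FSCD 2022}, LIPIcs 228, 27:1--27:17, 2022.

\bibitem{MMT24}
F.~Mitterwallner, A.~Middeldorp and R.~Thiemann.
Linear termination is undecidable.
In \emph{LICS 2024}, 57:1--57:12, 2024.

\bibitem{Rog67}
H.~Rogers, Jr.
\emph{Theory of Recursive Functions and Effective Computability}.
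McGraw-Hill, 1967.

\bibitem{Zan94}
H.~Zantema.
Termination of term rewriting: Interpretation and type elimination.
\emph{Journal of Symbolic Computation} 17(1):23--50, 1994.

\bibitem{Zan95}
H.~Zantema.
Total termination of term rewriting is undecidable.
\emph{Journal of Symbolic Computation} 20(1):43--60, 1995.

\end{thebibliography}

\end{document}
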